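\documentclass{amsart}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\Om}{\Omega}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\escpr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Concavity of the anisotropic profile]{Concavity of the anisotropic isoperimetric profile \\ without regularity theory}
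\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Rosales: the power $(n+1)/n$ of any anisotropic isoperimetric profile of a bounded convex domain in $\rrn$ is concave. We replace the perimeter by the volume of a layer of fixed thickness. Minimizers of the resulting problem satisfy an estimate of Heintze--Karcher type, which comes from a contact argument and the area formula. No regularity of minimizers, variation formula or smoothing of the domain is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{anisotropic partitioning problem} asks for the cheapest way of separating a given volume inside a domain $\Om\subset\rrn$, when the cost of an interface depends on its direction. The cost is encoded by the support function $h_K$ of a convex body $K$, not necessarily symmetric, with $0$ in its interior. A set $E$ of finite perimeter in $\Om$, with reduced boundary $\partial^*E$ and outer normal $N_E$, has \emph{anisotropic perimeter}
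\[
\pp_K(E,\Om):=\int_{\Om\cap\partial^*E}h_K(N_E)\,d\hh^n.
\]
If $V$ stands for Lebesgue measure, the \emph{anisotropic isoperimetric profile} is
\[
I_{\Om,K}(v):=\inf\{\pp_K(E,\Om)\,;\,E\subseteq\Om,\ V(E)=v\}.
\]

Suppose that $\Om$ is bounded and convex. For the Euclidean perimeter and smooth $\Om$, the concavity of the profile is due to Sternberg and Zumbrun~\cite{sz}, and that of its power $(n+1)/n$ to Kuwert~\cite{kuwert}. Milman~\cite{milman} removed the smoothness assumption, and Leonardi, Ritor\'e and Vernadakis~\cite{lrv} treated unbounded domains. Rosales~\cite[Thm.~5.3]{rosales} proved that $(I_{\Om,K})^{(n+1)/n}$ is concave for every $K$, and derived from this the connectedness of minimizers and a sharp comparison with convex cones. His proof requires the interior and free boundary regularity of anisotropic minimizers, with a bound on their singular sets~\cite{ssa,dpm1,dpm2}. It also requires cut-off functions around the singularities, a second variation formula with boundary terms, and the convergence of the profiles when $\Om$ is smoothed.

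The work closest to ours in spirit is that of Antonelli, Pasqualetto, Pozzetta and Semola~\cite{apps} on non-collapsed RCD spaces. They replace the second variation by a Laplacian comparison for the distance from an isoperimetric region. Their argument relies on the topological regularity of such regions, on the propagation of viscosity bounds, and on the localization technique. A normed space is RCD only if its norm is Euclidean, and the Finsler case is raised there as a question.

In Theorem~\ref{th:main} we prove the theorem of Rosales, for all $K$ and all bounded convex $\Om$, from textbook results: compactness and coarea for functions of bounded variation, Blaschke's selection theorem, Alexandrov's theorem on second derivatives, and the area formula. The idea is to fix a small $t>0$ and to minimize
\[
V(A_t)-(1+\kappa t)^n\,V(A),\qquad A_t:=(A+tK)\cap\clo,
\]
in a class of compact sets $A$. We use just one property of a minimizer: nothing is gained by removing a small piece of it. In Proposition~\ref{prop:hk} we deduce from this that the layer of thickness $t$ at distance $s$ from $A$ has at most $(1+\kappa s)^n$ times the volume of the first layer. If concavity failed, the isoperimetric inequality would force the layers to grow faster. No hypersurface appears in this estimate, and $\partial\Om$ needs no separate discussion, since all the points that we move travel along segments contained in $\clo$.

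Several of the ingredients are borrowed. Volume bounds for parallel sets go back to Heintze and Karcher~\cite{hk}, and were applied to isoperimetry by Gromov~\cite[App.~C]{gromov}; non-smooth versions are found in \cite{dm,hs}. The concavity of a root of the Jacobian at points of second differentiability is the mechanism in McCann~\cite{mccann}. Testing minimality against a function that touches the distance, as in Lemma~\ref{lem:contact}, is in the tradition of Caffarelli and C\'ordoba~\cite{cc}, Cabr\'e~\cite{cabre} and \cite{apps}. The volume of a layer was studied as an approximate anisotropic perimeter by Chambolle, Lisini and Lussardi~\cite{cll}, and as a functional to be minimized by Cesaroni and Novaga~\cite{cn}. What we believe to be new is Proposition~\ref{prop:hk} and its use to prove concavity. We do not recover the further results of \cite{rosales} that describe the regular part of a minimizer.

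The paper has three more sections and an appendix. Section~\ref{sec:prelimi} recalls standard facts on distance functions and perimeter. The estimate for layers is obtained in Section~\ref{sec:layers}, and the theorem in Section~\ref{sec:main}. Appendix~\ref{app:unbounded}, which is not needed for the main result, extends it to unbounded domains.

\section{Preliminaries}
\label{sec:prelimi}

The material of this section is known. We include proofs of the three lemmas in the form in which they will be used. Throughout, $n\geq1$.

\subsection{Convex bodies}
\label{subsec:convex}

A \emph{convex body} is a compact convex set $K\subset\rrn$ having $0$ as an interior point. Its support function and its gauge are
\[
h_K(\xi):=\max_{x\in K}\,\escpr{\xi,x},\qquad \|w\|:=\min\{r\geq0\,;\,w\in rK\}.
\]
Both are subadditive and positively homogeneous, but need not be even. The body is \emph{of class $C^\infty_+$} if $\partial K$ is smooth with positive Gauss curvature. For any convex body $K$ and any $\eps>0$ there is $K'$ of this class with $K\subseteq K'\subseteq(1+\eps)K$, see \cite[Sect.~3.4]{schneider}.

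\emph{Until the end of Section~\ref{sec:layers} we assume that $K$ is of class $C^\infty_+$.} Then $h_K$ and $\|\cdot\|$ are smooth off the origin, and $D^2h_K$ is positive semidefinite and singular. Moreover, $\pi(\xi):=\nabla h_K(\xi)$ is the only point of $K$ where $\escpr{\xi,\cdot}$ is maximal~\cite[Sects.~1.7, 2.5]{schneider}. In particular,
\begin{equation}
\label{eq:dual}
\pi\big(\nabla\|\cdot\|(w)\big)=w/\|w\|,\quad\text{for any }w\neq0.
\end{equation}
Also, if the restriction of a smooth function $\phi$ to $x+rK$ has a local maximum at a point $y$ where $\nabla\phi(y)\neq0$, then
\begin{equation}
\label{eq:lagrange}
y=x+r\,\pi(\nabla\phi(y)).
\end{equation}

\subsection{Distance functions}
\label{subsec:distance}

For a non-empty compact set $A\subset\rrn$ let $\rho(y):=\min_{x\in A}\|y-x\|$. This Lipschitz function is locally semiconcave outside $A$, because the Hessians of the functions $\|\cdot-x\|$, $x\in A$, are locally uniformly bounded there. By Alexandrov's theorem~\cite[Thm.~14.25]{villani}, for almost every $y\notin A$ there is a symmetric matrix $D^2\rho(y)$ such that
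\begin{align*}
\rho(y+w)&=\rho(y)+\escpr{\nabla\rho(y),w}+\tfrac12\escpr{D^2\rho(y)\,w,w}+o(|w|^2),\\
\nabla\rho(y+w)&=\nabla\rho(y)+D^2\rho(y)\,w+o(|w|),
\end{align*}
the second expansion being taken along the points where $\nabla\rho$ exists. We call such $y$ an \emph{Alexandrov point}. The field $N:=\pi\circ\nabla\rho$ has approximate differential $DN=D^2h_K(\nabla\rho)\,D^2\rho$ at these points, since $\nabla\rho\neq0$ by the next lemma.

\begin{lemma}
\label{lem:distance}
Let $y$ be an Alexandrov point and $r:=\rho(y)$.
\begin{itemize}
\item[(i)] $h_K(\nabla\rho(y))=1$, and $y-rN(y)$ is the only point $x\in A$ with $\|y-x\|=r$.
\item[(ii)] If $0<s<r$, then $\rho(y-sN(y))=r-s$. The map $\Id-sN$ is injective on the set of Alexandrov points where $\rho>s$.
\item[(iii)] There is a concave function $j_y:[0,r]\to[0,\infty)$, positive on $(0,r]$, with $j_y(r)=1$ and
\[
\det\big(\Id-(r-\sigma)\,DN(y)\big)=j_y(\sigma)^n,\quad\text{for any }\sigma\in[0,r].
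\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $x\in A$ with $\|y-x\|=r$. The non-negative function $\|\cdot-x\|-\rho$ vanishes at $y$. Hence $\nabla\rho(y)=\nabla\|\cdot\|(y-x)$ and $D^2\rho(y)\leq L:=D^2\|\cdot\|(y-x)$. Now (i) follows from \eqref{eq:dual} and Euler's identity.

Let $z:=y-sN(y)$. We have $\|z-x\|=r-s$ and $r\leq s+\rho(z)$, so that $\rho(z)=r-s$. Any $x'\in A$ with $\|z-x'\|=r-s$ satisfies $\|y-x'\|\leq r$, and so $x'=x$. Thus $z$ determines $x$, and hence also $y=z+s\,(z-x)/\rho(z)$. This proves (ii).

Put $Q:=D^2h_K(\nabla\rho(y))$. Differentiation of \eqref{eq:dual} shows that $rQL=\Id-N(y)\otimes\nabla\rho(y)$, which is a projection. So, the eigenvalues of $Q^{1/2}LQ^{1/2}$ are $0$ and $1/r$. The matrix $DN(y)$ has the same characteristic polynomial as the singular symmetric matrix $Q^{1/2}D^2\rho(y)\,Q^{1/2}\leq Q^{1/2}LQ^{1/2}$. Its eigenvalues are therefore real numbers $0,b_1,\ldots,b_n$ with $b_i\leq1/r$. We let $j_y$ be the geometric mean of the $n$ affine functions $1-(r-\sigma)\,b_i\geq\sigma/r$.
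\end{proof}

We will also need the \emph{area formula}~\cite[Sect.~5.5]{ags}: if a map $T$ with values in $\rrn$ is approximately differentiable at the points of a measurable set $Y\subset\rrn$, then $V(T(Y))\leq\int_Y|\det DT|\,dV$, with equality when $T$ is injective on $Y$.

\subsection{Perimeter and layers}
\label{subsec:perimeter}

Let $\Om$ be a bounded convex domain and write $I:=I_{\Om,K}$.

\begin{lemma}
\label{lem:lsc}
The profile $I$ is finite, positive and lower semicontinuous on $(0,V(\Om))$.
\end{lemma}

\begin{proof}
Intersections of $\Om$ with balls show that $I$ is finite. A sequence of sets with bounded perimeters has a subsequence converging in $L^1(\Om)$, and $\pp_K(\cdot\,,\Om)$ is lower semicontinuous for this convergence~\cite[Thms.~3.23, 2.38]{afp}. Hence $I$ is lower semicontinuous and $I(v)$ is attained. Finally, a subset of $\Om$ with zero perimeter has null or full volume.
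\end{proof}

For a compact set $A\subseteq\clo$, $s\geq0$ and $t>0$, we define
\[
A_s:=(A+sK)\cap\clo,\qquad \mm_t(A):=\frac{V(A_t\setminus A)}{t}.
\]
When $A\neq\emptyset$ we have $A_s=\clo\cap\{\rho\leq s\}$. The next lemma relates these notions to the profile, compare \cite{cll}.

\begin{lemma}
\label{lem:layers}
\begin{itemize}
\item[(i)] If $A\subseteq\clo$ is compact and $V(A)>0$, then $s\mapsto V(A_s)$ is continuous, and
\[
s\leq\int_{V(A)}^{V(A_s)}\frac{dw}{I(w)}\quad\text{whenever }V(A_s)<V(\Om).
\]
\item[(ii)] For any $v\in(0,V(\Om))$ there are compact sets $C^t\subseteq\clo$, $t>0$, such that $V(C^t)\to v$ and $\limsup\mm_t(C^t)\leq I(v)$ as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). For almost every $\sigma>0$ the set $\{\rho\leq\sigma\}$ has outer normal $\nabla\rho/|\nabla\rho|$, and the coarea formula~\cite[Thm.~3.40]{afp} reads
\[
V(A_s)-V(A)=\int_{\Om\cap\{0<\rho\leq s\}}h_K(\nabla\rho)\,dV=\int_0^s\pp_K(A_\sigma,\Om)\,d\sigma.
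\]
So, $a(s):=V(A_s)$ is absolutely continuous and $a'\geq I(a)$ almost everywhere. It remains to substitute $w=a(\sigma)$ in the integral of $1/I$.

(ii). We may assume that $0\in\Om$. Fix $\eps\in(0,1/2)$ and $E\subset\Om$ with $V(E)=v$ and $\pp_K(E,\Om)<I(v)+\eps$. Take $\la>1$ close to $1$, and let $f$ be a mollification of $\chi_{\la E}$ at a small scale, less than the distance from $\Om$ to $\partial(\la\Om)$. We can achieve $\int_\Om|f-\chi_E|\,dV<\eps^2$ and, by the sublinearity of $h_K$,
\[
\int_\Om h_K(-\nabla f)\,dV\leq\pp_K(\la E,\la\Om)=\la^n\,\pp_K(E,\Om)<I(v)+\eps.
\]
For $\tau\in[\eps,1-\eps]$ the compact set $C(\tau):=\clo\cap\{f\geq\tau\}$ satisfies $|V(C(\tau))-v|<\eps$. If $y\in C(\tau)_t\setminus C(\tau)$, then $f(y)<\tau\leq\max_{y-tK}f$. Hence
\[
\int_\eps^{1-\eps}\mm_t(C(\tau))\,d\tau\leq\int_\Om\frac{\max_{y-tK}f-f(y)}{t}\,dy\ \xrightarrow[t\to0]{}\ \int_\Om h_K(-\nabla f)\,dV.
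\]
So, for every small $t$, there is $\tau$ with $\mm_t(C(\tau))\leq(I(v)+\eps)/(1-2\eps)$. We conclude by letting $\eps$ tend slowly to $0$ with $t$.
\end{proof}

\section{A volume estimate for layers}
\label{sec:layers}

In this section $\Om$ is a convex domain, $t>0$, and $\kappa$ is a real number with $1+\kappa t>0$. We consider a non-empty compact set $A\subseteq\clo$ for which there is $\eta>0$ such that
\begin{equation}
\label{eq:min}
V(A_t\setminus F_t)\leq(1+\kappa t)^n\,V(A\setminus F),\quad\text{for any compact }F\subseteq A\text{ with }V(A\setminus F)<\eta.
\end{equation}
This condition plays the role of the upper bound $n\kappa$ for the mean curvature. We first turn it into a pointwise inequality by removing a small cap from $A$.

\begin{lemma}
\label{lem:contact}
If $A$ satisfies \eqref{eq:min}, then $j_{y_0}(t)\leq(1+\kappa t)\,j_{y_0}(0)$ for any Alexandrov point $y_0\in\Om$ with $\rho(y_0)>t$.
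\end{lemma}

\begin{proof}
Write $r:=\rho(y_0)$. For $\delta>0$, let $\phi$ be the second order Taylor polynomial of $\rho$ at $y_0$ minus $\delta\,|y-y_0|^2$. Near $y_0$ we define the smooth maps
\[
\Ga_\sigma(y):=y-(r-\sigma)\,\pi(\nabla\phi(y)),\quad\sigma\in\{0,t\}.
\]
Note that $\det D\Ga_\sigma(y_0)\to j_{y_0}(\sigma)^n$ as $\delta\to0$. We take $\delta$ so small that $\det D\Ga_t(y_0)>0$. The point $x_0:=\Ga_0(y_0)$ belongs to $A$ by Lemma~\ref{lem:distance}~(i). The point $\Ga_t(y_0)$ lies in the open segment from $x_0$ to $y_0$, and hence in $\Om$. So, there is a closed ball $B$ centered at $y_0$ on which $\nabla\phi\neq0$, $\phi<\rho$ except at $y_0$, and $\Ga_t$ is injective with image in $\Om$.

For $0<\eps<\min_{\partial B}(\rho-\phi)$ we set
\[
U:=\{y\in B^\circ\,;\,\phi(y)>r-\eps\},\qquad F:=A\setminus(U-rK),\qquad W:=\{y\in U\,;\,\Ga_0(y)\in A\}.
\]
Then $F$ is compact, $F+rK$ does not meet $U$, and $y_0\in W$. We claim that
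\begin{equation}
\label{eq:inclusions}
A\setminus F\subseteq\Ga_0(W)\qquad\text{and}\qquad\Ga_t(W)\subseteq A_t\setminus F_t.
\end{equation}
If $x\in A\setminus F$, then $x+rK$ meets $U$. A maximum point $y$ of $\phi$ on $B\cap(x+rK)$ thus satisfies $\phi(y)>r-\eps\geq\rho(y)-\eps$. It follows that $y\notin\partial B$, so that $y\in U$ and, by \eqref{eq:lagrange}, $x=\Ga_0(y)$. This gives the first inclusion. If $y\in W$, then $\Ga_t(y)\in(\Ga_0(y)+tK)\cap\Om\subseteq A_t$. Moreover $\Ga_t(y)\notin F+tK$, for otherwise $y\in\Ga_t(y)+(r-t)K\subseteq F+rK$. This gives the second one.

On $W$ we have $\rho\leq r<\phi+\eps$, and so $W$ shrinks to $\{y_0\}$ as $\eps\to0$. By \eqref{eq:inclusions}, condition \eqref{eq:min} applies to $F$ for small $\eps$, and the area formula yields
\begin{equation}
\label{eq:chain}
\int_W|\det D\Ga_t|\,dV\leq V(A_t\setminus F_t)\leq(1+\kappa t)^n\,V(A\setminus F)\leq(1+\kappa t)^n\int_W|\det D\Ga_0|\,dV.
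\end{equation}
The convex set $x_0+tK$ meets the open set $\Om\setminus(F+tK)$ at $\Ga_t(y_0)$. Their intersection has therefore positive volume, and it is contained in $A_t\setminus F_t$. Thus \eqref{eq:chain} forces $V(W)>0$. We divide \eqref{eq:chain} by $V(W)$, and let first $\eps\to0$ and then $\delta\to0$.
\end{proof}

The concavity of $j_y$ now carries this information to all the other layers.

\begin{proposition}
\label{prop:hk}
If $A$ satisfies \eqref{eq:min}, then for any $s\geq t$ with $1+\kappa s>0$ we have
\[
V(A_{s+t}\setminus A_s)\leq(1+\kappa s)^n\,V(A_t\setminus A).
\]
\end{proposition}

\begin{proof}
Let $Y$ be the set of Alexandrov points of $\Om$ where $s<\rho\leq s+t$. It has full measure in $A_{s+t}\setminus A_s$. By Lemma~\ref{lem:distance} and the convexity of $\Om$, the map $T:=\Id-sN$ sends $Y$ injectively into $A_t\setminus A$, and $\det DT(y)=j_y(r-s)^n$, where $r=\rho(y)$.

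Fix $y\in Y$ and put $c:=j_y(t)/(1+\kappa t)>0$. The concave function $j_y(\sigma)-c\,(1+\kappa\sigma)$ vanishes at $t$, and it is non-negative at $0$ by Lemma~\ref{lem:contact}. Hence it is non-negative at $r-s\in(0,t]$ and non-positive at $r>t$. As $\kappa^2(r-s)s\geq0$, we get
\[
1=j_y(r)\leq c\,(1+\kappa r)\leq c\,\big(1+\kappa(r-s)\big)(1+\kappa s)\leq j_y(r-s)\,(1+\kappa s).
\]
So, $\det DT\geq(1+\kappa s)^{-n}$ on $Y$, and the claim follows from the area formula.
\end{proof}

\section{Main result}
\label{sec:main}

We can now prove the concavity theorem, with no smoothness or symmetry assumption on $K$ or $\Om$.

\begin{theorem}
\label{th:main}
Let $K\subset\rrn$ be a convex body and $\Om\subset\rrn$ a bounded convex domain. Then $\psi:=(I_{\Om,K})^{(n+1)/n}$ is concave on $[0,V(\Om)]$.
\end{theorem}

\begin{proof}
If $K\subseteq K'\subseteq(1+\eps)K$, then $I_{\Om,K}\leq I_{\Om,K'}\leq(1+\eps)\,I_{\Om,K}$. Since concavity passes to pointwise limits, we may assume that $K$ is of class $C^\infty_+$. As $\psi$ is non-negative and vanishes at the endpoints, it suffices to prove that it is concave on $(0,V(\Om))$. Suppose it is not.

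\emph{Step 1. Choice of the constants.} There are $0<v_1<v_2<V(\Om)$ such that the affine function $\ell$ agreeing with $\psi$ at $v_1$ and $v_2$ exceeds $\psi$ somewhere in between. By Lemma~\ref{lem:lsc}, the quotient $\psi/\ell$ attains on $[v_1,v_2]$ a minimum $\mu\in(0,1)$ at some $v_0\in(v_1,v_2)$. The positive function $g:=(\mu\ell)^{n/(n+1)}$ satisfies $g\leq I$ on $[v_1,v_2]$, with equality at $v_0$ and strict inequality near $v_2$. Hence
\[
S:=\int_{v_0}^{v_2}\frac{dw}{g(w)}>\int_{v_0}^{v_2}\frac{dw}{I(w)}.
\]
Put $p:=I(v_0)$ and $\kappa_0:=g'(v_0)/n$. The solution of $\alpha'=g(\alpha)$ with $\alpha(0)=v_0$ reaches $v_2$ at time $S$. The derivative of $g(\alpha)^{1/n}$ equals $(g^{1/n}g')(\alpha)/n$, which is constant because $g^{(n+1)/n}$ is affine. Thus $g(\alpha(s))^{1/n}=p^{1/n}(1+\kappa_0s)$. It follows that $1+\kappa_0s>0$ on $[0,S]$, and that $v_2=v_0+p\int_0^S(1+\kappa_0s)^n\,ds$. We fix $\kappa>\kappa_0$ so close to $\kappa_0$ that
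\begin{equation}
\label{eq:v3}
v_3:=v_0+p\int_0^S(1+\kappa s)^n\,ds<V(\Om)\qquad\text{and}\qquad\int_{v_0}^{v_3}\frac{dw}{I(w)}<S.
\end{equation}
Since $g'(v_0)<n\kappa$, there is $u\in(v_1,v_0)$ such that
\begin{equation}
\label{eq:left}
I(w)\geq g(w)>p-n\kappa\,(v_0-w),\quad\text{for any }w\in[u,v_0).
\end{equation}

\emph{Step 2. Choice of the sets.} Let $t:=S/m$ for a large integer $m$, and let $C^t$ be given by Lemma~\ref{lem:layers}~(ii) for the volume $v_0$. Among the compact sets $A\subseteq C^t$ with $V(A)\geq u$ we minimize
\[
V(A_t)-(1+\kappa t)^n\,V(A)=t\,\big(\mm_t(A)-\la_m\,V(A)\big),\qquad\la_m:=\frac{(1+\kappa t)^n-1}{t}.
\]
A minimizer $A^m$ exists by Blaschke's selection theorem. Indeed, if $G^i\to G$ in Hausdorff distance, then $\limsup V(G^i)\leq V(G)$. Moreover, for each $s<t$ we have $G_s\subseteq G^i_t$ for large $i$, so that $V(G_t)\leq\liminf V(G^i_t)$ by the continuity in Lemma~\ref{lem:layers}~(i).

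Along a subsequence, $V(A^m)$ tends to some $w\in[u,v_0]$ as $m\to\infty$. Since $\la_m\to n\kappa$, the comparison of $A^m$ with $C^t$ gives
\begin{equation}
\label{eq:limsup}
\limsup_{m\to\infty}\mm_t(A^m)\leq p-n\kappa\,(v_0-w).
\end{equation}
In particular $V(A^m_t)\to w$. By Lemma~\ref{lem:layers}~(i) with $s=t$, the minimum of $I$ on $[V(A^m),V(A^m_t)]$ is at most $\mm_t(A^m)$. The lower semicontinuity of $I$ then yields $I(w)\leq p-n\kappa\,(v_0-w)$, and so $w=v_0$ by \eqref{eq:left}. Therefore $V(A^m)>u$ for large $m$. Comparing $A^m$ with its compact subsets, we see that it satisfies \eqref{eq:min} with $\eta=V(A^m)-u$.

\emph{Step 3. The contradiction.} We apply Proposition~\ref{prop:hk} to $A^m$ with $s=t,2t,\ldots,(m-1)t$. Adding up the layers, we obtain
\[
V(A^m_S)\leq V(A^m)+\mm_t(A^m)\sum_{k=0}^{m-1}(1+\kappa kt)^n\,t.
\]
The last sum is a Riemann sum for the integral defining $v_3$. Hence $\limsup V(A^m_S)\leq v_3$ by \eqref{eq:limsup}. As $1/I$ is locally bounded, Lemma~\ref{lem:layers}~(i) gives
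\[
S\leq\limsup_{m\to\infty}\int_{V(A^m)}^{V(A^m_S)}\frac{dw}{I(w)}\leq\int_{v_0}^{v_3}\frac{dw}{I(w)},
\]
which contradicts \eqref{eq:v3}.
\end{proof}

\appendix
\section{Unbounded domains}
\label{app:unbounded}

The sets $A^m$ were only compared with their own subsets, so that confining them to a compact set had no cost. For this reason the proof also works when isoperimetric regions may fail to exist. The next statement contains the differential inequality in \cite[Thm.~5.2]{rosales}, without its hypotheses of smoothness and existence of minimizers.

\begin{theorem}
For any convex body $K$ and any unbounded convex domain $\Om\subseteq\rrn$, the function $(I_{\Om,K})^{(n+1)/n}$ is concave on $[0,\infty)$.
\end{theorem}

\begin{proof}
The Euclidean profile of $\Om$ is either identically zero or positive on $(0,\infty)$, see \cite[Prop.~3.13]{lrv}. Since $\pp_K$ is comparable to the Euclidean perimeter, we may assume that $I>0$. Apart from positivity, the boundedness of $\Om$ was used only for the boundedness of $E$ in Lemma~\ref{lem:layers}~(ii) and for the lower semicontinuity of $I$. For the first point, intersect $E$ with a large ball $B(0,R)$. As $R\mapsto\hh^n(E\cap\partial B(0,R))$ is integrable, we can choose $R$ so that the loss of volume and the increase of perimeter are arbitrarily small.

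For the second point, take a unit vector $e$ with $\Om+\tau e\subseteq\Om$ for all $\tau\geq0$. If $\Om$ contains a line parallel to $e$, then it is invariant under the linear maps that fix $e^\bot$ and multiply $e$ by $\theta>0$. These multiply volumes by $\theta$, and perimeters by factors tending uniformly to $1$ as $\theta\to1$. So, $I$ is continuous.

Otherwise, for any $E\subset\Om$ of finite volume, the volume of $(E-\tau e)\cap\Om$ decreases continuously to $0$ as $\tau\to\infty$. Its perimeter is $\pp_K(E,\Om+\tau e)\leq\pp_K(E,\Om)$, and so $I$ is non-decreasing. Now fix $v>0$ and a bounded set $\Om'\subset\Om$ of volume $2v$. If $V(E)=w<v$ and $r\leq1$, Fubini's theorem provides a ball $B$ of radius $r$ with $V((B\cap\Om')\setminus E)\geq c_0\,r^{n+1}$, where $c_0>0$ is independent of $E$ and $r$. For $w$ close to $v$ we choose $c_0\,r^{n+1}=v-w$, and add to $E$ the part in $\Om$ of a suitable concentric ball inside $B$. This gives $I(v)\leq I(w)+c_1\,(v-w)^{n/(n+1)}$ with $c_1$ independent of $w$. Hence $I$ is lower semicontinuous.
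\end{proof}

\end{document}
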